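\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp criteria for the mode stability of static Lovelock black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational perturbations of a static vacuum black hole of Lovelock gravity are governed by a single function $T(r)$. Takahashi and Soda proved in 2010 that a ghost-free black hole is unstable unless $0\le TT''\le 2T'^2$ in its exterior, and left the converse open. We prove the converse for every exterior without a cosmological horizon, in all dimensions, for all couplings and for spherical, planar and hyperbolic horizons. In particular, the asymptotically flat Gauss--Bonnet black holes with positive coupling are mode stable for all masses in every dimension $D\ge7$, and the known instability thresholds for $D=5,6$ are exact. When there is a cosmological horizon, we prove that exactly one more condition is needed: stability of the scalar quadrupole. We give a pointwise condition which implies it and has the best possible constant. This yields in closed form the Nariai limit of the threshold of the $\Lambda$-instability, which had been found numerically. The proofs use explicit barriers for a Riccati equation.
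\end{abstract}

{\bf Keywords:} Lovelock gravity, Gauss--Bonnet black holes, mode stability, Riccati equation.

{\bf MSC2020:} 83C57, 83D05, 34C10, 34L15.

\section{Introduction}

Lovelock theories \cite{Lov} are the metric theories of gravity with second order field equations. In dimension $D\ge5$ they extend general relativity, and their quadratic member, Einstein--Gauss--Bonnet gravity, is widely used in string theory and holography. Their static black holes have been known since the 1980s \cite{BD,Whe}, and the stability of these solutions has been studied by many authors; see for instance \cite{DG,GD,BDG,KZ08,TSm,TS,RTW,CKZ,KZport,KZads,GRRT}.

The perturbations split into tensor, vector and scalar types. Each type obeys a Schr\"odinger equation, obtained by Dotti and Gleiser \cite{DG,GD} for Gauss--Bonnet gravity and by Takahashi and Soda \cite{TSm} in general. The potentials are built from one function $T(r)$, and absence of ghosts means $T>0$, $T'>0$. The tensor and vector sectors are understood: the first is stable if and only if $T''\ge0$, and the second is always stable. For the scalar sector, Takahashi and Soda proved instability when $2T'^2-TT''$ is negative somewhere, and pointed out that stability could not be concluded when it is positive \cite[Sect.~V.A]{TS}. Both instabilities occur at high multipoles, and they coincide with a loss of hyperbolicity of the field equations \cite{RTW}. The open question is whether a hyperbolic exterior can be unstable at low multipoles.

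The evidence has been mostly numerical. Konoplya and Zhidenko found no further instability for Gauss--Bonnet black holes, either asymptotically flat with $5\le D\le11$ \cite{KZ08} or asymptotically anti-de Sitter \cite{KZads}; see also the large $D$ expansion in \cite{CL}. For a positive cosmological constant, Cuyubamba, Konoplya and Zhidenko \cite{CKZ} did find one, the $\Lambda$-instability, and observed it at the multipole $\ell=2$. The proofs of scalar stability that we know concern particular families. They include the Schwarzschild--Tangherlini solutions \cite{IK}, the pure Lovelock black holes of order $N$ in dimension $3N+1$ \cite{GRD}, and, very recently, the charged six-dimensional Gauss--Bonnet--AdS black holes on a thermodynamic triple line, treated by Alipour \cite{Ali} with an energy deformation and exact verification of polynomial inequalities.

We answer the question for all vacuum Lovelock theories. If there is no cosmological horizon, then the black hole is mode stable if and only if
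\begin{equation}\label{hyp}
0\le TT''\le 2T'^2
\end{equation}
throughout the exterior. If there is one, then it is mode stable if and only if (\ref{hyp}) holds and the scalar quadrupole is stable. The latter is guaranteed by $(D-1)TT''\le D\,T'^2$, and the constant in this inequality cannot be improved.

We work within the $S$-deformation method of Ishibashi and Kodama \cite{IK}, which amounts to solving a Riccati inequality (see \cite{Kim}). The new ingredient is the choice of barrier. We find that the Riccati equation can be solved explicitly when $1/T$ is a linear function of $r$. Using at each point the solution which belongs to the tangent line of $1/T$, we are left with a remainder equal to a positive factor times $(1/T)''$, and convexity of $1/T$ is exactly the upper inequality in (\ref{hyp}).

Section \ref{review} recalls the backgrounds, the master equations and the known criteria. Section \ref{ric} contains the Riccati identity. Exteriors without and with a cosmological horizon are treated in sections \ref{open} and \ref{ds}. In section \ref{gb} we classify the Gauss--Bonnet black holes, and section \ref{sum} collects the results.

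\section{Review of previous results}\label{review}

\subsection{The backgrounds}

Let $D=n+2$ with $n\ge3$. The static vacuum solutions are \cite{BD,Whe,TSm}
\[
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_\kappa^2,\qquad f=\kappa-r^2\psi(r),\qquad W(\psi)=\frac{\mu}{r^{n+1}}.
\]
Here $\Sigma_\kappa$ is the unit $n$-sphere ($\kappa=1$), a compact flat manifold or $\mathbb R^n$ ($\kappa=0$), or a compact hyperbolic manifold ($\kappa=-1$). The constant $\mu$ is the mass parameter, and $W$ is a real polynomial of degree at most $(n+1)/2$ whose coefficients are the couplings. We impose no sign conditions on them. Primes denote derivatives with respect to $r$, and
\[
T(r)=r^{n-1}W_\psi(\psi(r)).
\]

By a \emph{regular exterior} we mean an interval $I=(r_H,r_C)$, $0<r_H<r_C\le\infty$, with a solution $\psi$ which is smooth on the closure $\bar I\subset\mathbb R$ and satisfies:
\begin{enumerate}
\item $f>0$ on $I$, $f(r_H)=0<f'(r_H)$, and $f(r_C)=0$ if $r_C<\infty$;
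\item $T>0$ and $T'>0$ on $\bar I$.
\end{enumerate}
The second item is the no-ghost condition under which the master equations are derived. It implies that $\psi$ is real analytic near $\bar I$. We call $r_C$ a cosmological horizon when it is finite. All exteriors below are regular.

\subsection{The master equations}

Let $x$ be the tortoise coordinate, $dx=dr/f$. Each harmonic component of a perturbation is described by a solution of $\Psi_{tt}-\Psi_{xx}+V\Psi=0$. The potentials are the following (\cite{TSm}; see also \cite[Eqs.~(24), (41), (45)]{TS}):
\begin{align*}
V_t&=\frac{(\gamma_t+2\kappa)f}{(n-2)r}\,\frac{T''}{T'}+\frac{R_{xx}}{R},\qquad R=r\sqrt{T'},\\
V_v&=\frac{(\gamma_v-(n-1)\kappa)f}{(n-1)r}\,\frac{T'}{T}+R\Big(\frac1R\Big)_{xx},\\
V_s&=\frac{2\gamma_sf}{nr}\,\frac{(rNT)'}{rNT}+NT\Big(\frac1{NT}\Big)_{xx},\qquad N=\frac{2\gamma_s-2nf+nrf'}{R}.
\end{align*}
The eigenvalues $\gamma_t,\gamma_v,\gamma_s$ of the tensor, vector and scalar harmonics are unbounded, and $\gamma_t+2\kappa\ge0$, $\gamma_v\ge(n-1)\kappa$. The dynamical scalar harmonics have $\gamma_s=\ell(\ell+n-1)$, $\ell\ge2$, if $\kappa=1$, and $\gamma_s>0$ otherwise.

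As in \cite{IK,TS}, a harmonic is called \emph{stable} if
\begin{equation}\label{form}
\int(\Psi_x^2+V\Psi^2)\,dx\ge0\qquad\mbox{for all real }\Psi\in C_0^\infty(I),
\end{equation}
and the black hole is \emph{mode stable} if all its dynamical harmonics are stable. Condition (\ref{form}) makes the Friedrichs extension of $-\partial_x^2+V$ nonnegative, which excludes exponentially growing modes. This is the only self-adjoint extension in the asymptotically flat and de Sitter cases, and it is the Dirichlet condition for $\Psi$ in the anti-de Sitter case. If (\ref{form}) fails, every self-adjoint extension has negative spectrum.

\subsection{Known criteria}

We use the notation
\begin{equation}\label{not}
\lambda=\frac{\gamma_s}{n},\qquad g=\frac{rf'}2,\qquad z=\frac{(n+1)\mu}{2T},\qquad B=\lambda-f+g,\qquad k=2-\frac{TT''}{T'^2}.
\end{equation}
Thus $\lambda>\max\{\kappa,0\}$, and (\ref{hyp}) reads $0\le k\le2$. Differentiating the equation for $\psi$ gives $\psi'=-2z/r^3$, whence
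\begin{equation}\label{bg}
g=f-\kappa+z,\qquad B=\lambda-\kappa+z,\qquad \Big(\frac g{r^2}\Big)'=\frac{z'}{r^2}.
\end{equation}
We have $B>0$ on $\bar I$. This is clear if $\mu>0$. If $\mu\le0$, then $z$ is nondecreasing and $B\ge B(r_H)=\lambda+g(r_H)>0$.

For any positive function $F$, the substitution $\Psi=Fu$ gives
\begin{equation}\label{gs}
\int\Big(\Psi_x^2+\frac{F_{xx}}F\Psi^2\Big)dx=\int F^2u_x^2\,dx.
\end{equation}
Let $p$ be any positive constant multiple of $T'/(BT)^2$. Since $N=2nB/R$, the function $F=r\sqrt p$ is a constant multiple of $1/(NT)$, and the scalar form (\ref{form}) becomes
\begin{equation}\label{Q}
Q_\lambda(u)=\int_I\left(r^2fp\,u'^2-\lambda rp'u^2\right)dr,\qquad \Psi=r\sqrt p\,u.
\end{equation}

The next result is due to Takahashi and Soda \cite{TS}. They state it for asymptotically flat black holes, so we recall the proof to show that it is general.

\begin{theorem}\label{known}
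All vector harmonics are stable. All tensor harmonics are stable if and only if $k\le2$ on $I$. If $k<0$ somewhere in $I$, then all scalar harmonics with large $\lambda$ are unstable.
\end{theorem}

\begin{proof}
The first two statements follow from (\ref{gs}) with $F=1/R$ and $F=R$. For necessity in the second, fix $u$ supported where $T''<0$ and let $\gamma_t\to\infty$. For the third, take $p=T'/(BT)^2$. As $\lambda\to\infty$, $\lambda^2p\to T'/T^2$ in $C^1$ on compact sets, and so $\lambda Q_\lambda(u)\to\int rkT'^2T^{-3}u^2\,dr$.
\end{proof}

\begin{remark}
The squared angular speeds of the tensor and scalar characteristics are \cite{RTW}
\[
c_T=\frac{(2-k)\,rT'}{(n-2)T},\qquad c_S=\frac{k\,rT'}{nT}.
\]
We therefore call an exterior \emph{hyperbolic} when (\ref{hyp}) holds on $I$, allowing these speeds to vanish.
\end{remark}

\section{The Riccati equation}\label{ric}

We first record some properties of the background.

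\begin{lemma}\label{back}
\begin{enumerate}
\item If $r_C=\infty$, then $g>0$ on $\bar I$.
\item If $r_C<\infty$, then $\mu>0$, $\kappa=1$ and $f<1$. Moreover there is $r_0\in I$ such that $g>0$ on $[r_H,r_0)$ and $g<0$ on $(r_0,r_C]$.
\item If $\mu>0$, then $k=zz''/z'^2$, and the zeros of $k$ in $\bar I$ are isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu\le0$, then $g/r^2$ is nondecreasing by (\ref{bg}). Hence $g>0$ and $r_C=\infty$. If $\mu>0$, then $g/r^2$ is strictly decreasing. Should $g$ vanish at some $r_0\in I$, we would have $f'\le-cr$ with $c>0$ from some point on, which forces $r_C<\infty$. Conversely, if $r_C<\infty$, such an $r_0$ exists by Rolle's theorem. Then $0<\max f=f(r_0)=\kappa-z(r_0)$, so $\kappa=1$ and $f<1$.

The formula for $k$ is immediate. By analyticity, it remains to exclude $z=z_0-z_1r$, where necessarily $z_0,z_1>0$. In that case $\psi=c+z_0s^2-2z_1s$ with $s=1/r$, and $W(c+z_0s^2-2z_1s)=\mu s^{n+1}$ is an identity of polynomials in $s$. Its left side takes the same value at $s=0$ and $s=2z_1/z_0$, and its right side does not.
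\end{proof}

Whenever $\mu>0$ we fix the constant factor in $p$, and define $\beta$ and $K$, by
\begin{equation}\label{pbk}
p=\Big(\frac1B\Big)'=-\frac{z'}{B^2}>0,\qquad \beta=rBp=-\frac{rz'}B>0,\qquad K=\frac{Bz''}{z'^2}=\frac{kB}z.
\end{equation}
Logarithmic differentiation and (\ref{bg}) give
\begin{equation}\label{ders}
\frac{rp'}p=\beta(2-K),\qquad \frac{r\beta'}\beta=1+(1-K)\beta,\qquad rg'=2g-\beta B.
\end{equation}

For any smooth function $\sigma$ on $I$ and $u\in C_0^\infty(I)$, an integration by parts shows that
\begin{equation}\label{square}
Q_\lambda(u)=\int_I\Big\{r^2fp\Big(u'+\frac{\sigma u}{r^2f}\Big)^2+\mathcal R[\sigma]\,u^2\Big\}dr,
\end{equation}
where
\[
\mathcal R[\sigma]=(p\sigma)'-\lambda rp'-\frac{p\sigma^2}{r^2f}.
\]
This is the $S$-deformation of \cite{IK}. Stability follows once we have a barrier, that is, a function $\sigma$ with $\mathcal R[\sigma]\ge0$. The following change of unknown makes the barriers visible.

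\begin{lemma}\label{key}
Let $\mu>0$, let $e$ be a smooth positive function on $I$, and put
\[
\sigma=\frac{\lambda r\beta f}{e+\beta f}.
\]
Then
\[
\mathcal R[\sigma]=\frac{\lambda p\beta}{(e+\beta f)^2}\,\mathcal P[e],
\]
where
\begin{equation}\label{P}
\mathcal P[e]=(K-2)e^2+2(g+f)e-rfe'-\beta f(e+\lambda-f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=e+\beta f$ and $\Theta=p(\lambda r-\sigma)=\lambda\beta e/(B\Delta)$. Then
\[
\mathcal R[\sigma]=\lambda p-\Theta'-\frac{\lambda^2p\beta^2f}{\Delta^2}.
\]
We have
\[
\Big(\frac{\beta e}\Delta\Big)'=\frac{e^2\beta'+\beta^2(fe'-ef')}{\Delta^2}.
\]
Using (\ref{ders}), $rf'=2g$ and $(1/B)'=p=\beta/(rB)$, we obtain
\[
\Theta'=\frac{\lambda p}{\Delta^2}\left[(1+(1-K)\beta)e^2+\beta(rfe'-2ge)+\beta e\Delta\right].
\]
Therefore
\[
\frac{\Delta^2}{\lambda p}\mathcal R[\sigma]=\Delta^2-e^2-(1-K)\beta e^2-\beta(rfe'-2ge)-\beta e\Delta-\lambda\beta^2f.
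\]
Since $\Delta^2-e^2=\beta f(2e+\beta f)$, the right side equals $\beta\,\mathcal P[e]$.
\end{proof}

\section{Exteriors without a cosmological horizon}\label{open}

\begin{theorem}\label{main}
Let $r_C=\infty$. All scalar harmonics are stable if and only if $2T'^2-TT''\ge0$ on $I$. The black hole is mode stable if and only if its exterior is hyperbolic.
\end{theorem}

\begin{proof}
By Theorem \ref{known}, we only have to show that $k\ge0$ implies $Q_\lambda\ge0$.

Let $\mu>0$. By Lemma \ref{back} we may take $e=g$ in Lemma \ref{key}. Since $g+\lambda-f=B$ and $rg'=2g-\beta B$,
\[
\mathcal P[g]=(K-2)g^2+2(g+f)g-f(2g-\beta B)-\beta fB=Kg^2.
\]
Moreover $\beta K=-rkz'/z=nc_S$. Thus (\ref{square}) becomes
\begin{equation}\label{identity}
Q_\lambda(u)=\int_Ip\Big\{r^2f\Big(u'+\frac{\lambda\beta\,u}{r(g+\beta f)}\Big)^2+\gamma_s\,c_S\Big(\frac g{g+\beta f}\Big)^2u^2\Big\}dr,
\end{equation}
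and this is nonnegative when $k\ge0$.

Let $\mu\le0$. Then $0<B\le\lambda-\kappa$ and $(BT)'=(\lambda-\kappa)T'$. Hence
\[
-\frac{p'}p=\frac{2(\lambda-\kappa)}B\,\frac{T'}T-\frac{T''}{T'}\ge k\,\frac{T'}T\ge0,
\]
and both terms in (\ref{Q}) are nonnegative.
\end{proof}

\begin{remark}
The barrier $e=g$ solves the Riccati equation $\mathcal P[e]=0$ exactly when $z$ is linear. Its value at a point, and that of $\sigma$, involves only $f$, $z$ and $z'$ there. In this sense it is, at each point, the exact solution for the tangent line of $z$, and the remainder only sees $z''$.
\end{remark}

\begin{remark}
For $\mu>0$ and $k\ge0$, the coefficient of $u^2$ in (\ref{identity}) is positive except at isolated points. So for each harmonic, $Q_\lambda(u)$ controls $\max u^2$ on every compact subinterval of $I$. By conservation of energy, finite energy solutions of the scalar master equation remain bounded on such intervals for all time.
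\end{remark}

The criterion is algebraic. Indeed $r\psi'=-(n+1)W/W_\psi$, so $rT'/T$ and $k$ are rational functions of $\psi$ which depend only on $n$ and $W$.

\begin{corollary}
Suppose that $W(0)=0<W_\psi(0)$. There is $r_*\in[0,\infty)$, depending only on $n$ and $W$, such that a spherical black hole with a regular exterior on the asymptotically flat branch is mode stable if and only if $r_H\ge r_*$.
\end{corollary}

\begin{proof}
On the exterior, $\psi$ decreases from $r_H^{-2}$ to $0$. At $\psi=0$ we have $k=n/(n-1)\in(0,2)$. Take for $r_*^{-2}$ the supremum of those $s$ for which $0\le k\le2$ on $0\le\psi\le s$.
\end{proof}

\section{Exteriors with a cosmological horizon}\label{ds}

In this section $r_C<\infty$, so that $\kappa=1$, $\mu>0$ and $f<1<\lambda$. We treat $\lambda$ as a continuous parameter. The quadrupole corresponds to $\lambda=2(n+1)/n$. The barrier $e=g$ is no longer available because $g$ changes sign.

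\subsection{A pointwise condition with the best possible constant}

\begin{theorem}\label{suff}
If $\lambda k\ge2$ on $I$, then $Q_\lambda\ge0$. In particular, all scalar harmonics are stable if
\begin{equation}\label{dscond}
(n+1)TT''\le(n+2)T'^2\quad\mbox{on }I.
\end{equation}
\end{theorem}

\begin{proof}
Take $e=\lambda z/(\lambda-1)$ in Lemma \ref{key}. Then $e+\lambda=\lambda B/(\lambda-1)$ and $re'=-\beta(e+\lambda)$. As $g+f=z-1+2f$, we get
\[
\mathcal P[e]=e\left[(K-2)e+2(z-1)\right]+4fe+\beta f^2=\frac{eB}{\lambda-1}(\lambda k-2)+4fe+\beta f^2>0.
\]
Condition (\ref{dscond}) says that $k\ge n/(n+1)$, and $\lambda\ge2(n+1)/n$ for $\ell\ge2$.
\end{proof}

We call $(\mu_N,r_N)$ a \emph{Nariai point} if $\kappa=1$ and a solution with mass parameter $\mu_N$ has $f=f'=0$, $T>0$ and $T'>0$ at $r_N$. By (\ref{bg}), $z(r_N)=1$ and $f''(r_N)=2z'(r_N)/r_N<0$. Also $\partial_\mu f=-1/T<0$. So for $\mu$ slightly smaller than $\mu_N$ there is a regular exterior, which shrinks to $r_N$ as $\mu\to\mu_N$.

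\begin{theorem}\label{nariai}
Let $k_N$ be the value of $k$ at a Nariai point, and fix $\lambda>1$. For $\mu<\mu_N$ close enough to $\mu_N$, the form $Q_\lambda$ is nonnegative if $\lambda k_N>2$, and it takes negative values if $\lambda k_N<2$.
\end{theorem}

\begin{proof}
The first case follows from Theorem \ref{suff}. In the second, $K\to\lambda k_N<2$ uniformly on $\bar I$, so $p'>0$ on $\bar I$ by (\ref{ders}) when $\mu$ is close to $\mu_N$. Fix such a $\mu$. The coordinate $x$ runs over $\mathbb R$, and we take $u=\chi(x/L)$ with $\chi\in C_0^\infty(\mathbb R)$, $\chi(0)=1$. As $L\to\infty$, the first term in (\ref{Q}) is $O(1/L)$ and the second tends to $-\lambda\int_Irp'\,dr<0$.
\end{proof}

In section \ref{gb} we will see that, for every $n$, there are Nariai points with $k_N$ smaller than $n/(n+1)$ and arbitrarily close to it. The constant in (\ref{dscond}) is therefore the best possible.

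\subsection{The quadrupole decides}

Let the exterior be hyperbolic. The static equation
\begin{equation}\label{static}
(r^2fpu')'+\lambda rp'u=0
\end{equation}
has regular singular points at $r_H$ and $r_C$, each with the double exponent $0$. In this subsection $u$ denotes the solution which is analytic at $r_H$, with $u(r_H)=1$. The potential $V_s$ decays exponentially as $x\to\pm\infty$, and $r\sqrt p\,u$ is the zero energy solution which is bounded as $x\to-\infty$. By the Sturm oscillation theorem \cite[Sect.~14]{Wei}, the number of negative eigenvalues of $-\partial_x^2+V_s$ equals the number of zeros of $u$ in $I$.

\paragraph{Two auxiliary lemmas}

We introduce
\[
a=-r^2u',\qquad w=p(\lambda u+rfu'),\qquad b=f\Big(w+\frac{gu'}B\Big).
\]

\begin{lemma}\label{system}
These functions satisfy
\[
w'=p(\lambda-f)u',\qquad b'=\frac{gKw}r,\qquad a'=\frac{2rBb}{f^2}-\frac{rBKw}f.
\]
We have $w(r_H)>0$ and $b(r_H)=0$, and $b$ has a finite limit $b(r_C)$ at $r_C$. If $b(r_C)>0$, then $u\to-\infty$ at $r_C$. If $b(r_C)=0$, then $b=O(f)$ near $r_C$.
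\end{lemma}

\begin{proof}
By (\ref{static}), $(rw)'=\lambda p\,(ru)'$, which is the first equation. We can also write (\ref{static}) as $(pfa)'=\lambda rp'u$, and by (\ref{ders}) this gives
\[
(fa)'=\frac{rp'}{p^2}\,w=rB(2-K)w.
\]
The third equation follows because $f'a=-2rgu'$. For the second, differentiate $b=fw-\frac g{r^2B}\,fa$ and use
\[
\Big(\frac g{r^2B}\Big)'=\frac{z'(B-g)}{r^2B^2}=-\frac{p(\lambda-f)}{r^2}.
\]
The terms containing $\lambda-f$ cancel, and we are left with $b'=2gw/r-g(2-K)w/r$.

The values at $r_H$ are clear. Near $r_C$ we have $u=u_1+Cu_0\log(r_C-r)$, with $u_0,u_1$ analytic and $u_0(r_C)=1$. Hence $fw\to0$ and $fu'\to Cf'(r_C)$, so that $b(r_C)=Cr_Cf'(r_C)^2/(2B(r_C))$ has the sign of $C$. If $C=0$, then $b/f$ is analytic at $r_C$.
\end{proof}

\begin{lemma}\label{sign}
The form $Q_\lambda$ takes negative values if and only if $b>0$ on $(r_H,r_C]$. In that case there is exactly one negative eigenvalue.
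\end{lemma}

\begin{proof}
If $b(r_C)>0$, then $u\to-\infty$, so $u$ has a zero.

Conversely, suppose that $u$ has a zero. At the first one, $w=prfu'<0$. So $w$ has a first zero $r_1$, and $u>0$ on $[r_H,r_1]$. From $w(r_1)=0$ we get $u'(r_1)<0$ and
\begin{equation}\label{br1}
b(r_1)=\frac{fgu'}B\Big|_{r_1}.
\end{equation}
Recall that $K\ge0$ has isolated zeros. If $r_1\le r_0$, then $b'=gKw/r$ gives $b(r_1)>0$, whereas (\ref{br1}) gives $b(r_1)\le0$. Hence $r_1>r_0$, and (\ref{br1}) shows that $b(r_1)>0$. As $b$ increases on $[r_H,r_0]$ and decreases on $[r_0,r_1]$, it is positive on $(r_H,r_1]$.

We have $w'(r_1)<0$. On any interval $[r_1,s]\subset I$ where $w\le0$ we have $b'\ge0$, so $b\ge b(r_1)>0$. Then $gu'/B=b/f-w>0$, so $u'<0$ and $w'<0$ there. Thus $w$ cannot return to zero, and these inequalities hold on all of $[r_1,r_C)$. In particular $b>0$ on $(r_H,r_C]$, and $u$ has exactly one zero.
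\end{proof}

\begin{theorem}\label{quad}
Let the exterior be hyperbolic and let $r_C<\infty$. There is $\lambda_*\in[1,\infty]$ such that, for $\lambda>1$, the form $Q_\lambda$ is nonnegative if and only if $\lambda\ge\lambda_*$. Each unstable scalar harmonic has exactly one growing mode. In particular, the black hole is mode stable if and only if the scalar harmonic $\ell=2$ is stable.
\end{theorem}

\begin{proof}
The set of unstable $\lambda>1$ is open, because $Q_\lambda$ depends continuously on $\lambda$ for each test function. By Lemma \ref{sign} and Theorem \ref{known}, it is enough to prove that if $\lambda_2$ is unstable and $1<\lambda<\lambda_2$, then $\lambda$ is unstable. Quantities belonging to $\lambda_2$ carry the index $2$, so $b_2>0$ on $(r_H,r_C]$. Put
\[
\theta=\frac{\lambda-1}{\lambda_2-1}\in(0,1),\qquad h=\frac kz\ge0.
\]
Then $B=\theta B_2+(1-\theta)z$, $K=hB$ and $K_2=hB_2$.

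By Lemma \ref{system}, $b>0$ immediately to the right of $r_H$. Let $(r_H,s)\subset I$ be the maximal interval on which $b>0$, and define there
\[
J=\frac ab,\qquad G=\frac{r^2Bw}b=gJ+\frac{r^2B}f.
\]
Lemma \ref{system} gives
\begin{equation}\label{J}
\frac{b'}b=\frac{ghG}{r^3},\qquad J'=\frac{2rB}{f^2}-\frac{hG^2}{r^3},
\end{equation}
and the same equations hold with index $2$ on $I$. The right side of the Riccati equation for $J$ is jointly concave in $J$ and $\lambda$, and this is what we exploit. Let
\[
G_1=\frac{r^2z}f,\qquad \bar G=\theta G_2+(1-\theta)G_1,\qquad d=J-\theta J_2.
\]
Then $G-\bar G=gd$. Since $k\le2$, we have $2rz/f^2\ge hG_1^2/r^3$. Therefore
\begin{align*}
d'&=(1-\theta)\frac{2rz}{f^2}+\frac h{r^3}\left(\theta G_2^2-G^2\right)
\ge\frac h{r^3}\left((1-\theta)G_1^2+\theta G_2^2-G^2\right)\\
&\ge\frac h{r^3}\left(\bar G^2-G^2\right)\ge\frac{2hG}{r^3}\left(\bar G-G\right)=-2\,\frac{b'}b\,d.
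\end{align*}
Thus $b^2d$ is nondecreasing. As $r\to r_H$, the ratio $b/b_2$ has the finite limit $(Bw/B_2w_2)(r_H)$, by l'H\^opital's rule and Lemma \ref{back}. Hence $b^2d=b\,(a-\theta a_2b/b_2)\to0$, and $d\ge0$ on $(r_H,s)$.

It follows that $gG=g\bar G+g^2d\ge g\bar G$. By (\ref{J}),
\begin{equation}\label{logb}
\frac{b'}b\ge\theta\,\frac{b_2'}{b_2}+(1-\theta)\,\frac k2\,\frac{f'}f.
\end{equation}
The right side is continuous on $I$, so $b$ cannot tend to zero at an interior point, and $s=r_C$. On $[r_0,r_C)$ we have $kf'/2\ge f'$, and integrating (\ref{logb}) we find $b\ge c\,b_2^\theta f^{1-\theta}$ with $c>0$. Since $b_2(r_C)>0$, this excludes $b=O(f)$ at $r_C$. By Lemma \ref{system}, $b(r_C)>0$, and by Lemma \ref{sign}, $\lambda$ is unstable.
\end{proof}

\section{Classification of the Gauss--Bonnet black holes}\label{gb}

For the Lagrangian $\mathrm{Scal}-2\Lambda+\alpha_{GB}\mathcal L_{GB}$, where $\mathcal L_{GB}$ is the Gauss--Bonnet density, we have
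\[
W=\psi+\alpha\psi^2-\frac{2\Lambda}{n(n+1)},\qquad \alpha=(n-1)(n-2)\alpha_{GB}.
\]
We assume $A=1+8\alpha\Lambda/(n(n+1))>0$ and take the branch with $W_\psi>0$, which has an Einstein limit. Everything can be expressed through
\[
v=\frac{n+1}2\Big(1-\frac A{W_\psi^2}\Big),\qquad v_H=v(r_H)=\frac{n+1}2\Big(1-\frac A{(1+2\kappa\alpha/r_H^2)^2}\Big).
\]
The function $v$ has the sign of $\alpha\mu$ and is smaller than $(n+1)/2$, and $|v|$ decreases as $r$ grows, with limit $0$ if $r_C=\infty$. As shown in the Appendix, $T'>0$ automatically, and the functions $T''$, $2T'^2-TT''$ and $(n+2)T'^2-(n+1)TT''$ have the signs of
\begin{align*}
P_T(v)&=(n-1)(n-2)-(n-4)v-v^2,\\
P_S(v)&=3\left(v-\tfrac n2\right)^2+\tfrac14n(n-4),\\
P_\Lambda(v)&=(2n+3)v^2-n(n+5)v+2n(n-1),
\end{align*}
respectively.

\subsection{No cosmological horizon}

\begin{theorem}\label{gbopen}
A Gauss--Bonnet black hole as above with $r_C=\infty$ is mode stable if and only if $v_H$ lies in the range given in Table \ref{tab}.
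\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
$D$ & Stable range & Unstable below & Unstable above\\[2pt]
$5$ & $-1\le v_H\le1$ & tensor & scalar\\
$6$ & $-\sqrt6\le v_H\le\sqrt6$ & tensor & tensor\\
$\ge7$ & $v_H\ge-\frac12\big(n-4+\sqrt{5n^2-20n+24}\,\big)$ & tensor & ---
\end{tabular}
\caption{Exact stability ranges for Gauss--Bonnet black holes without a cosmological horizon, valid for $\kappa=1,0,-1$. The last two columns give the sector which is unstable outside the range.}\label{tab}
\end{table}

\begin{proof}
By Theorem \ref{main}, stability means that $P_T\ge0$ and $P_S\ge0$ between $0$ and $v_H$. For $n=3$ we have $P_T=(2-v)(1+v)$ and $P_S=3(v-1)(v-2)$. For $n\ge4$ we have $P_S\ge0$, and for $n=4$, $P_T=6-v^2$. For $n\ge5$, the concave polynomial $P_T$ is positive at $0$ and equals $(n-3)(n-5)/4\ge0$ at $(n+1)/2$. So only its negative root gives a restriction.
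\end{proof}

\begin{corollary}
\begin{enumerate}
\item For $D\ge7$, $\alpha>0$, $\Lambda\le0$ and $\mu>0$, all these black holes are mode stable.
\item For $\alpha>0$, $\Lambda=0$ and $\kappa=1$, mode stability is equivalent to $1+2\alpha/r_H^2\le\sqrt2$ if $D=5$, and to $1+2\alpha/r_H^2\le\sqrt{10}+\sqrt{15}$ if $D=6$.
\item The five-dimensional black brane ($\kappa=0$, $\Lambda=-6/L^2$) is mode stable if and only if $|\alpha|/L^2\le1/8$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Lambda\le0<\alpha$ and $\mu>0$, the values of $\psi$ decrease to the root $\psi_\infty\le0$ of $W$ on the branch, and $f'=2r(z/r^2-\psi)$. Since $g/r^2$ decreases to $-\psi_\infty\ge0$, we have $g>0$ and $r_C=\infty$. The statements now follow from the formula for $v_H$, which gives $v_H=8\alpha/L^2$ in the last case.
\end{proof}

\begin{remark}
Instability outside these ranges was known; see \cite{DG,GD,BDG,TS,KZads}. What is new is the proof of stability inside them. Our statements refer to the static time and to real wave numbers. They do not concern the modes of boosted branes studied in \cite{BHK}.
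\end{remark}

\subsection{The {\boldmath $\Lambda$}-instability}

Let $v_\Lambda$ be the smaller root of $P_\Lambda$,
\[
v_\Lambda=\frac{n(n+5)-\sqrt{n(n+1)(n^2-7n+24)}}{2(2n+3)}.
\]
Since $P_\Lambda(0)>0$ and $P_\Lambda(2)=12-4n$, with $v_\Lambda=2/3$ for $n=3$, we have $0<v_\Lambda<2$ and $P_\Lambda<0$ on $(v_\Lambda,2)$.

\begin{theorem}\label{gbds}
Let $\alpha>0$, $\Lambda>0$ and $r_C<\infty$.
\begin{enumerate}
\item If $v_H\le v_\Lambda$, the black hole is mode stable.
\item If $D\ge7$, it is mode stable if and only if the scalar quadrupole is stable. For $D=5,6$, one must add the condition in Table \ref{tab}.
\item Let $y_n$ be the positive root of
\begin{equation}\label{yn}
8(n-3)y^2-2n(n-7)y-n(n-1)=0.
\end{equation}
The black holes close enough to a Nariai point are mode stable if $\alpha/r_N^2<y_n$, and they have an unstable scalar quadrupole if $\alpha/r_N^2>y_n$.
\end{enumerate}
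\end{theorem}

\begin{proof}
We have $0<v\le v_H$ on $I$. Also $P_T>0$ on $[0,2)$, because $P_T(2)=(n-2)(n-3)\ge0$. The first item then follows from Theorems \ref{known} and \ref{suff}. The second follows from Theorems \ref{known} and \ref{quad} and the signs found in the proof of Theorem \ref{gbopen}.

At a Nariai point, $v=4y/(1+2y)\in(0,2)$ with $y=\alpha/r_N^2$, and every $y>0$ occurs (see the Appendix). The sign of $k_N-n/(n+1)$ is that of $P_\Lambda(v)$, and $(1+2y)^2P_\Lambda(v)$ is $-2$ times the left side of (\ref{yn}). The third item follows from the first and from Theorem \ref{nariai}.
\end{proof}

\begin{remark}
Thus the $\Lambda$-instability occurs in every dimension $D\ge5$. The first roots are
\[
y_3=\frac14,\qquad y_4=\frac{\sqrt{15}-3}2,\qquad y_5=\frac{\sqrt{105}-5}8,\qquad y_6=\frac{\sqrt{21}-1}4.
\]
In the normalization of \cite[Eq.~(6)]{CKZ} the critical coupling is $2y_n/((n-1)(n-2))$, which is $0.1455$, $0.1093$ and $0.0896$ for $D=6,7,8$. The values found there by time-domain integration are $0.146$, $0.109$ and $0.089$ \cite[Table~I]{CKZ}.
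\end{remark}

\section{Summary of the criteria}\label{sum}

Theorems \ref{known} to \ref{quad} combine into the following statement.

\begin{theorem}
Consider a regular exterior of a static vacuum Lovelock black hole in dimension $D\ge5$.
\begin{enumerate}
\item If it has no cosmological horizon, it is mode stable if and only if $0\le TT''\le2T'^2$.
\item If it has a cosmological horizon, it is mode stable if and only if $0\le TT''\le2T'^2$ and the scalar quadrupole is stable. This is the case when $0\le(D-1)TT''\le D\,T'^2$, and the ratio $D/(D-1)$ cannot be increased.
\end{enumerate}
\end{theorem}

Away from the Nariai limit we do not have a closed formula for the quadrupole threshold; Lemma \ref{sign} reduces it to a sign condition on one solution of a static equation. Charged black holes \cite{Tak}, decay rates and nonlinear stability are not covered by our results.

\section*{Appendix}

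We collect the computations used in section \ref{gb}. The equation $W=\mu/r^{n+1}$ gives
\[
W_\psi^2=(1+2\alpha\psi)^2=A+\frac{4\alpha\mu}{r^{n+1}},\qquad v=\frac{2(n+1)\alpha\mu}{r^{n+1}W_\psi^2}=\frac{4\alpha z}{r^2W_\psi}.
\]
Hence $r(W_\psi)'=-vW_\psi$, and
\[
\frac{rT'}T=n-1-v,\qquad rv'=-v(n+1-2v).
\]
Since $v<(n+1)/2\le n-1$, we have $T'>0$. Differentiating once more,
\[
\frac{r^2T''}T=(n-1-v)(n-2-v)+v(n+1-2v)=P_T(v).
\]
The other two polynomials are
\[
P_S=2(n-1-v)^2-P_T,\qquad P_\Lambda=(n+2)(n-1-v)^2-(n+1)P_T.
\]

At a Nariai point $\psi=r_N^{-2}$ and $z=1$, so $v=4y/(1+2y)$ with $y=\alpha/r_N^2$. The condition $z=1$ is $(n+1)W=2\psi W_\psi$, that is,
\[
2\Lambda r_N^2=n\left(n-1+(n-3)y\right).
\]
So each $y>0$ is attained for some $\Lambda>0$.

\end{document}
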